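# Preservation Theorems for Absorptive and Finite Semirings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine for which absorptive semirings the classical preservation theorems of first-order logic hold under semiring semantics. Brinke, Dawar, Grädel and Pago proved these theorems for completely distributive lattices. They also proved extension preservation in the finite for lattices with at least three elements and for the Viterbi and Łukasiewicz semirings, and asked which other semirings share this property.

We show that every absorptive semiring except the Boolean one does, with an existential sentence of doubly exponential length that does not depend on the semiring. In the finite, the homomorphism preservation theorem holds for all absorptive semirings, and the subinterpretation preservation theorem for none. Over arbitrary universes, we characterise by algebraic laws the continuous absorptive semirings that satisfy each of the three theorems. In particular, the extension and homomorphism preservation theorems hold for single sentences in the tropical, Viterbi and Łukasiewicz semirings. Finally, we give a decidable characterisation of the finite semirings, absorptive or not, with extension preservation in the finite.

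## 1 Introduction

**Preservation theorems.** By the Łoś–Tarski theorem, preservation under extensions characterises the existential first-order sentences up to equivalence. Preservation under substructures likewise characterises the universal sentences, and preservation under homomorphisms the existential-positive ones. On finite structures, the first two statements are false by a construction of Tait [14], later strengthened by Dawar and Sankaran [8]. Rossman [13] proved that the third remains true. Even where the Łoś–Tarski theorem applies, no computable function bounds the length of the existential sentence, as Gurevich showed [11] (see also [6]). Versions for many-valued logics, with different notions of preservation and equivalence, are due to Badia et al. [1] and Carr [4].

**Semiring semantics.** Semiring semantics grew out of database provenance [10]. Literals are annotated with elements of a commutative semiring, disjunctions and existential quantifiers become sums, and conjunctions and universal quantifiers become products [9]. A sentence is preserved under an operation if its value cannot decrease. The *absorptive* semirings, in which $s+st=s$, form a central class. They include the semirings used for costs, confidence and access levels, as well as the provenance semirings of absorptive polynomials.

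The closest earlier work is that of Brinke, Dawar, Grädel and Pago [2]. Their first main theorem establishes all three preservation theorems for completely distributive complete lattices. Their second establishes extension preservation in the finite for lattices with at least three elements, for the Viterbi semiring $\mathbb V$ (isomorphic to the tropical semiring $\mathbb T$), and for the Łukasiewicz semiring $\mathbb L$. They also give counterexamples to extension preservation: a sentence for $\mathbb N$ and $\mathbb N^\infty$, and an infinite set of sentences for $\mathbb V$ and $\mathbb L$. They ask for which further semirings extension preservation holds in the finite. They also raise the possibility that the Boolean semiring $\mathbb B$ is an isolated exception, both for extensions and for subinterpretations.

**Our contributions.** We extend both main theorems of [2] to exact characterisations.

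- *In the finite*, the extension preservation theorem holds for every absorptive semiring other than $\mathbb B$, and the homomorphism preservation theorem for every absorptive semiring (Theorem 4.1). New cases include absorptive polynomials, finite Łukasiewicz chains, and $[0,1]$ with maximum and an arbitrary t-norm. The subinterpretation preservation theorem fails in the finite for every semiring (Theorem 3.7).

- *Over arbitrary universes*, a continuous absorptive semiring satisfies the extension preservation theorem if, and only if, $(\sum_i s_i)^\infty\le\sum_i s_i^2$ for all families $(s_i)$. The same law characterises homomorphism preservation. It holds in $\mathbb V$, $\mathbb T$ and $\mathbb L$, so the infinite set of sentences in [2] cannot be replaced by a single one. Subinterpretation preservation holds exactly for the lattices that satisfy both infinite distributive laws (Theorem 4.2).

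- *The rewriting is explicit.* Outside $\mathbb B$, the existential and existential-positive sentences in these results depend only on the given sentence $\psi$. They need at most $2(3|\psi|^2)^{2^q}$ variables, where $q$ is the nesting depth of universal quantifiers.

- *A finite semiring* has extension preservation in the finite if, and only if, it is idempotent and satisfies a decidable condition that we call splitting (Theorem 5.1). Both conditions are necessary for every semiring.

We take three ideas from [2]: padding an interpretation with elements whose facts have small values, reusing one evaluation strategy for almost all instances of a universal quantifier, and hard-coding small universes. We add a calculus of *certificates*, which keeps track of how often each literal is used and works equally for finite and infinite universes. A separate argument handles semirings in which no sufficiently small padding value exists.

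## 2 Semiring Semantics and Preservation Properties

We follow the framework of [2, 9]. Semirings are commutative, satisfy $0\ne1$, and are *naturally ordered*: the relation $s\le t$, meaning that $s+r=t$ for some $r$, is a partial order. Both operations are monotone.

A semiring is *idempotent* if $1+1=1$, in which case sums are suprema. It is *absorptive* if $s+st=s$ for all $s,t$. It is then idempotent, its greatest element is $1$, and $st\le s$. The absorptive semirings with idempotent multiplication are the bounded distributive lattices, with products as infima. Examples are $\mathbb B$ and the chain $\mathcal S_3=\{0<\varepsilon<1\}$. The semirings $\mathbb V$ and $\mathbb L$ have universe $[0,1]$, addition $\max$, and multiplication $st$ and $\max(s+t-1,0)$, respectively.

Infinite universes require infinitary operations (see [3]). We consider such universes only for the following semirings.

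**Definition 2.1.** An absorptive semiring is *continuous* if its order is a complete lattice and multiplication distributes over all suprema and over infima of non-empty downward directed sets. Infinite sums are suprema, and an infinite product is the infimum of its finite subproducts. We put $s^\infty=\inf_n s^n$.

It follows that infinite products are monotone and that $\prod_{I\cup J}s_i=\prod_I s_i\cdot\prod_J s_i$ for disjoint $I,J$. In particular, $s^\infty s^\infty=s^\infty$, and hence $(s^\infty)^\infty=s^\infty$. Finite absorptive semirings, completely distributive complete lattices, $\mathbb V$ and $\mathbb L$ are all continuous.

Vocabularies are finite and relational, and universes are non-empty. Formulae are in negation normal form and may contain equality, $\top$ and $\bot$. We write $|\psi|$ for the number of symbols of $\psi$. The words *atom* and *literal* always refer to relational ones.

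**Definition 2.2.** An *assignment* on $A$ is a map $\rho$ from the literals $R\bar a,\neg R\bar a$ over $A$ to a semiring $S$. The value $\rho[\![\varphi(\bar a)]\!]$ is obtained by evaluating $\vee,\exists$ as sums, $\wedge,\forall$ as products, and $\top$, $\bot$ and (in)equalities as $1$ or $0$ according to their truth.

An assignment $\pi$ is an *interpretation* if exactly one of $\pi(\alpha),\pi(\neg\alpha)$ is $0$ for each atom $\alpha$. The literals of non-zero value are then called *true*, and they define a structure $\mathfrak A_\pi$.

#### Notions of preservation

The restriction $\pi|_B$ to a non-empty $B\subseteq A$ is a *subinterpretation* of $\pi$, and $\pi$ is an *extension* of it. For idempotent $S$, a *homomorphism* from $\pi$ to $\pi'$ is a map $\eta$ between their universes with $\pi(\alpha)\le\pi'(\eta\alpha)$ for all atoms $\alpha$.

**Definition 2.3.** A sentence $\psi$ is *preserved under extensions*, *subinterpretations* or *homomorphisms* if $\pi[\![\psi]\!]\le\pi'[\![\psi]\!]$ whenever $\pi'$ is, respectively, an extension of $\pi$, a subinterpretation of $\pi$, or the target of a homomorphism from $\pi$. Two sentences are *equivalent* if they have the same value in all interpretations.

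Let $\Sigma_1$ and $\Pi_1$ consist of the sentences $\exists\bar x\,\theta$ and $\forall\bar x\,\theta$ with $\theta$ quantifier-free, and let $\Sigma_1^+$ be the negation-free part of $\Sigma_1$. The *extension preservation theorem holds for $S$* if the sentences preserved under extensions are exactly those equivalent to a $\Sigma_1$-sentence of the same vocabulary. The theorems for subinterpretations and homomorphisms use $\Pi_1$ and $\Sigma_1^+$ instead. The phrase *in the finite* restricts both preservation and equivalence to finite universes.

The implications from syntax to semantics follow from monotonicity, provided in the case of $\Pi_1$ that $S$ is absorptive [2, Section 2]. The next construction is essentially that of [2, Section 6.1].

**Lemma 2.4.** For every sentence $\psi$ and $k\ge1$ there is a sentence $\psi^{\le k}\in\Sigma_1$ with $k$ variables such that, in every idempotent semiring,
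$$\pi[\![\psi^{\le k}]\!]=\sum_{1\le|B|\le k}\pi|_B[\![\psi]\!].$$
If, in such a semiring, $\psi$ is equivalent to a $\Sigma_1$-sentence with at most $k$ quantifiers, then it is equivalent to $\psi^{\le k}$. The same holds in the finite.

*Proof.* Obtain $\psi_n(x_1,\dots,x_n)$ from $\psi$ by replacing its quantifiers with disjunctions and conjunctions over fresh variables $x_1,\dots,x_n$. Take
$$\psi^{\le k}=\exists x_1\dots\exists x_k\bigvee_{1\le n\le k}\Big(\psi_n\wedge\bigwedge_{i<j\le n}x_i\ne x_j\Big).$$
For the second claim, note that each summand $\pi[\![\theta(\bar a)]\!]$ of $\pi[\![\exists\bar x\,\theta]\!]$ already occurs in a subinterpretation with at most $k$ elements. ∎

#### Monomials and the pigeonhole law

A *monomial* $m$ is a finite multiset of instantiated literals, written as a product. We write $\mathrm{el}(m)$ for the set of elements occurring in it, and $\rho(m)$ for the product of the values of its literals.

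For a finite set $B$ containing $\bar a$, we define a set of monomials $\mathrm{Mon}_B(\varphi(\bar a))$ inductively.

- A literal $L$ gives $\{L\}$. True (in)equalities and $\top$ give $\{1\}$, while false ones and $\bot$ give $\emptyset$.
- For $\vee$ and $\exists$, take the union over the two disjuncts or over all instances in $B$.
- For $\wedge$ and $\forall$, take all products formed by choosing one monomial for each conjunct or each instance in $B$.

These monomials have degree at most $|\varphi|\cdot|B|^{|\varphi|}$. Induction and distributivity give the idempotent case of the sum-of-strategies theorem of [9].

**Lemma 2.5.** If $S$ is idempotent and $\rho$ is an assignment on a finite set $B$, then $\rho[\![\varphi(\bar a)]\!]=\sum\{\rho(m)\mid m\in\mathrm{Mon}_B(\varphi(\bar a))\}$. In particular, a finite structure satisfies a sentence if, and only if, one of its monomials consists of true literals.

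**Definition 2.6.** A continuous absorptive semiring satisfies the *pigeonhole law* if $(\sum_{i\in I}s_i)^\infty\le\sum_{i\in I}s_i^2$ for every family $(s_i)_{i\in I}$.

**Lemma 2.7.** Let $S$ be absorptive and $k\ge1$.

1. If $n\ge jk$, then $(s_1+\dots+s_j)^n\le s_1^k+\dots+s_j^k$.
2. If $S$ is continuous and satisfies the pigeonhole law, then $(\sum_i s_i)^\infty\le\sum_i s_i^k$ for every family $(s_i)$.

*Proof.* (1) Each term of the expanded power contains some $s_i$ at least $k$ times.

(2) Let $a=\sum_i s_i$. If $a^\infty\le\sum_i s_i^e$, then $a^\infty=(a^\infty)^\infty\le(\sum_i s_i^e)^\infty\le\sum_i s_i^{2e}$. Start with $e=1$ and double until $e\ge k$. ∎

The pigeonhole law holds if $S$ is linearly ordered or a lattice, because then $st\le s^2+t^2$. By part (1), it also holds if every sum equals a finite subsum. This covers all finite absorptive semirings. By Dickson's lemma, it also covers the semirings $\mathbb S^\infty(X)$ of generalised absorptive polynomials over a finite set $X$. These are countable and continuous for chains [7], hence continuous in our sense.

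## 3 Failure of Preservation Theorems

We begin with the obstructions. The later sections show that, for absorptive semirings, there are no others.

### 3.1 Extensions in the Finite

**Lemma 3.1.** If the extension preservation theorem holds in the finite for $S$, then $S$ is idempotent, and there is an $n$ with $(1+s)^{n+1}=(1+s)^n$ for all $s\in S$.

*Proof.* On $n$ elements, the sentence $\forall x\exists y\,(x\ne y)$ has value $(n-1)^n\cdot1$, so it is preserved under extensions. Its values for $n=1,2$ are $0$ and $1$. An equivalent sentence $\exists\bar x\,\theta$ must therefore have at least one quantifier. On two elements, swapping the elements groups the tuples into pairs of equal value. Hence $\exists\bar x\,\theta$ has value $2j\cdot1$ for some $j\in\mathbb N$. This equals $1$ only if $1+1\le1$, that is, only if $S$ is idempotent.

The sentence $\forall x(\top\vee Rx)$ is preserved under extensions, since all its factors are at least $1$. By Lemma 2.4, its value is the sum of its values on the subinterpretations of size at most some $n$. Apply this to $n+1$ elements $a$ with $\pi(Ra)=s$. ∎

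The next condition isolates the algebraic reason for Tait's counterexample. An inequality between polynomials with coefficients in $\mathbb N$ is *valid off zero* if it holds whenever all variables take non-zero values in $S$.

**Definition 3.2.** A semiring is *splitting* if, whenever $f(\bar x)\le g(\bar x,y,z)$ is valid off zero, so is
$$f(\bar x)\le g(\bar x,y,0)+g(\bar x,0,z).$$

The inequality $1\le yz$ shows that $\mathbb B$ is not splitting. The following proof starts from Tait's orders with successor [14]. It adds a binary relation that forces every new element to supply non-zero values for both $y$ and $z$.

**Proposition 3.3.** If the extension preservation theorem holds in the finite for $S$, then $S$ is splitting.

*Proof.* By Lemma 3.1, $S$ is idempotent. Suppose that $f(\bar x)\le g(\bar x,y,z)$ is valid off zero, but that
$$f(\bar r)\not\le g(\bar r,s,0)+g(\bar r,0,t)\tag{1}$$
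for certain non-zero $r_1,\dots,r_j,s,t$.

*The sentence.* Let $\sigma=\{<,\mathrm{Succ},\mathrm{Min},\mathrm{Max}\}$. Let $\chi$ say that $<$ is a linear order, that $\mathrm{Succ}$ is its successor relation, and that $\mathrm{Min}$ and $\mathrm{Max}$ consist of its least and its greatest element. With $e=|\chi|$, put
$$H=\top\vee\bigvee_{R\in\sigma}\exists\bar x\,(R\bar x\vee\neg R\bar x),\qquad G=\forall x_1\dots\forall x_e\,(\underbrace{H\wedge\dots\wedge H}_{e}).$$
The value of $H$ is at least $1$ and at least the value of every $\sigma$-literal. On $n$ elements, $\pi[\![G]\!]=\pi[\![H]\!]^{en^e}$. Thus $G$ is preserved under extensions.

If $\mathfrak A_\pi\models\chi$ and $\alpha$ is a true atom of $\mathrm{Succ}$, $\mathrm{Min}$ or $\mathrm{Max}$, then
$$\pi[\![\chi]\!]\le\pi(\alpha)\cdot\pi[\![G]\!].\tag{2}$$
Indeed, making $\alpha$ false makes $\chi$ false, so every monomial of $\chi$ that consists of true literals contains $\alpha$. It has at most $en^e$ further factors, each of value at most $\pi[\![H]\!]$.

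Take new unary symbols $P_1,\dots,P_j,Q,Q'$ and a new binary symbol $E$. For a variable $o$, let $X_i=P_io\vee\neg P_io$, and define $Y,Y'$ in the same way from $Q,Q'$. These formulae never have value $0$. We substitute formulae into polynomials by reading $+,\cdot,0,1$ as $\vee,\wedge,\bot,\top$. Let
$$\begin{aligned}\theta(o)=\exists w\exists a\exists b\,\big(w\ne a\wedge w\ne b\wedge[\,&(\mathrm{Min}\,a\wedge g(\bar X,Y,\neg Ewa))\\ \vee\;&(\mathrm{Succ}\,ab\wedge g(\bar X,Ewa,\neg Ewb))\\ \vee\;&(\mathrm{Max}\,a\wedge g(\bar X,Ewa,Y'))\,]\big),\end{aligned}$$
$$\psi=\exists o\,\big((f(\bar X)\wedge\chi)\vee(G\wedge\theta(o))\big).$$

*Preservation.* Let $\pi'$ be a finite proper extension of $\pi$, and let $o$ be an element of $\pi$. The second disjunct cannot lose value in $\pi'$. The first has value $0$ in $\pi$ unless $\mathfrak A_\pi\models\chi$.

So let $\mathfrak A_\pi\models\chi$, with elements $a_1<\dots<a_n$, and let $w$ be a new element. Either $Ewa_1$ is false, or $Ewa_n$ is true, or for some $i$ the atom $Ewa_i$ is true and $Ewa_{i+1}$ is false. In each case, one disjunct of $\theta(o)$ has an instance consisting of an atom $\alpha$ as in (2) and a copy of $g$ whose arguments are all non-zero. Hence $\pi'[\![\theta(o)]\!]\ge\pi(\alpha)\cdot\pi[\![f(\bar X)]\!]$. Together with (2), this gives $\pi[\![f(\bar X)\wedge\chi]\!]\le\pi'[\![G\wedge\theta(o)]\!]$. Thus $\psi$ is preserved under extensions in the finite.

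*No existential equivalent.* Define $\pi_n$ on $\{1,\dots,n\}$ as follows. The symbols of $\sigma$ have their standard meaning, with values $0$ and $1$. The atoms of $P_i,Q,Q'$ have values $r_i,s,t$ everywhere. Put $\pi_n(Ewa)=s$ for $a<w$ and $\pi_n(\neg Ewa)=t$ for $a\ge w$. Then $\pi_n[\![\psi]\!]\ge f(\bar r)$.

In a proper subinterpretation, $\chi$ has value $0$ and $G$ has value $1$. Since $w\notin\{a,b\}$, every copy of $g$ in $\theta$ that accompanies a true $\sigma$-atom has value $g(\bar r,s,0)$ or $g(\bar r,0,t)$. For $k<n$, the value $\pi_n[\![\psi^{\le k}]\!]$ is therefore at most the right-hand side of (1). By Lemma 2.4, $\psi$ has no $\Sigma_1$-equivalent in the finite. ∎

### 3.2 Extensions and Homomorphisms over Arbitrary Universes

**Proposition 3.4.** A continuous absorptive semiring that satisfies the extension or the homomorphism preservation theorem satisfies the pigeonhole law.

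*Proof.* Consider
$$\psi=\exists x(Rx\wedge Rx)\vee\forall y\,(\exists x\,Rx\wedge\exists x\,Rx).$$
For an interpretation $\pi$, let $a=\sum_b\pi(Rb)$ and $t=\sum_b\pi(Rb)^2$. On an infinite universe, $\psi$ has value $t+a^\infty$. On $n$ elements it has value $t+a^{2n}$, and $a^\infty\le a^{2n}\le t$ by Lemma 2.7(1). So the value is $t+a^\infty$ in all cases, and it equals $t$ on finite universes.

Homomorphisms cannot decrease $a$ or $t$. Thus $\psi$ is preserved under homomorphisms and extensions, and either theorem makes it equivalent to a $\Sigma_1$-sentence. By Lemma 2.4, its value is then a supremum of values on finite subinterpretations, which yields $a^\infty\le t$. Every non-empty family occurs as $(\pi(Rb))_b$ for some $\pi$. ∎

**Example 3.5.** Continuity does not imply the pigeonhole law. Let $S$ consist of the upward closed families $X$ of finite subsets of $\mathbb N$ with the following property: if $F\cup\{i\}\in X$ for infinitely many $i$, then $F\in X$. This collection is closed under finite unions and arbitrary intersections. Put
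$$X+Y=X\cup Y,\qquad XY=\{F\cup G\mid F\in X,\ G\in Y,\ F\cap G=\emptyset\}.$$
A finite set has only finitely many partitions into two parts. This shows both that $XY\in S$ and that multiplication distributes over directed intersections.

For $X,Z\in S$, let $W$ consist of all $G$ such that $F\cup G\in Z$ for every $F\in X$ disjoint from $G$. Then $W\in S$, and $XY\subseteq Z$ is equivalent to $Y\subseteq W$. Hence multiplication distributes over suprema, and $S$ is a continuous absorptive semiring.

The elements $s_i=\{F\mid i\in F\}$ satisfy $s_i^2=0$. Their supremum contains all singletons, hence also $\emptyset$, and therefore equals $1$.

### 3.3 Subinterpretations

**Lemma 3.6.** Let $S$ be absorptive with an element $s\ne s^2$. Then the subinterpretation preservation theorem fails for $S$ in the finite. If $S$ is continuous, it also fails over arbitrary universes.

*Proof.* The sentence
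$$\forall x\forall y\,(x=y)\ \vee\ \big(\exists x\,Rx\wedge\forall x\forall y\forall z\,(x=y\vee y=z\vee x=z)\big)$$
has value $1$ on one element and value $0$ on three or more. It is therefore preserved under subinterpretations. On $\{a,b\}$ with $\pi(Ra)=\pi(Rb)=s$, its value is $s\notin\{0,1\}$.

An equivalent sentence $\forall\bar x\,\theta$ must have at least one quantifier. In this interpretation, each $\pi[\![\theta(\bar a)]\!]$ lies in the subsemiring $\{0,1,s,s^2,\dots\}$. Swapping $a$ and $b$ groups the factors into equal pairs, so $\pi[\![\forall\bar x\,\theta]\!]$ is the square of an element of this subsemiring. It is thus either $1$ or at most $s^2<s$. ∎

**Theorem 3.7.** The subinterpretation preservation theorem fails in the finite for every semiring.

*Proof.* If $S$ is not absorptive, then $1+s>1$ for some $s$. In that case the $\Pi_1$-sentence $\forall x(\top\vee Rx)$ is not preserved under subinterpretations. By Lemma 3.6, only lattices remain.

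By Tait's theorem [14], there is a sentence $\chi$ whose finite models are closed under substructures and which has no universal equivalent on finite structures. Let $\gamma$ be the conjunction of $\forall\bar x\,(R\bar x\vee\neg R\bar x)$ over all its relation symbols $R$. Then $\pi[\![\gamma]\!]$ is the infimum of the values of all true literals.

By Lemma 2.5, $\pi[\![\chi\wedge\gamma]\!]$ equals $\pi[\![\gamma]\!]$ if $\mathfrak A_\pi\models\chi$, and $0$ otherwise. So $\chi\wedge\gamma$ is preserved under subinterpretations in the finite. Evaluated on $\{0,1\}$-valued interpretations, a $\Pi_1$-equivalent would define the finite models of $\chi$, which is impossible. ∎

## 4 Preservation Theorems in Absorptive Semirings

We can now state the two characterisations for absorptive semirings.

**Theorem 4.1.** Let $S$ be an absorptive semiring. In the finite,

1. the extension preservation theorem holds for $S$ if, and only if, $S\not\cong\mathbb B$;
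2. the homomorphism preservation theorem holds for $S$;
3. the subinterpretation preservation theorem fails for $S$.

**Theorem 4.2.** Let $S$ be a continuous absorptive semiring. Over arbitrary universes,

1. the extension preservation theorem holds for $S$ if, and only if, $S$ satisfies the pigeonhole law;
2. the same is true of the homomorphism preservation theorem;
3. the subinterpretation preservation theorem holds for $S$ if, and only if, multiplication is idempotent and, for all $s$ and all families $(t_i)$,
$$s+\inf_i t_i=\inf_i\,(s+t_i).\tag{3}$$

The proofs in the finite in [2] work with an optimal evaluation strategy. They use that multiplication is strictly decreasing or idempotent, and that there are arbitrarily small non-zero values. A general absorptive semiring offers none of this. We therefore bound the whole value of a formula by a sum of monomials, each of which already arises on a universe of fixed size.

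### 4.1 Certificates

Fix a sentence $\psi$ in which no variable is quantified twice, and let $\ell=|\psi|$. Symbols not occurring in $\psi$ play no role, so we assume that all arities are at most $\ell$. We write an occurrence of a subformula as $\varphi(\bar x)$, where $\bar x$ lists the variables of *all* quantifiers above it. Thus $|\bar x|\le\ell$. We also regard tuples as sets.

Fix a number $d\ge0$, which will be $0$ until Section 5. Put $c(\varphi)=\ell$ if $\varphi$ is a literal, an (in)equality, $\top$ or $\bot$, and
$$c(\varphi_0\vee\varphi_1)=c(\varphi_0\wedge\varphi_1)=c(\varphi_0)+c(\varphi_1),\qquad c(\exists y\,\varphi)=c(\varphi),$$
$$c(\forall y\,\varphi)=c(\varphi)\cdot(c(\varphi)+\ell+d+1).$$
Then $\ell\le c(\varphi)\le c(\psi)$ for all subformulae $\varphi$. We set $k=2c(\psi)$.

For $d=0$, a universal quantifier at most squares the number $c(\varphi)+\ell+1$. By induction, this number is at most $((2\ell+1)j)^{2^q}$ if the syntax tree of $\varphi$ has $j$ leaves and its universal quantifiers are nested to depth $q$. With $q$ now denoting this depth for $\psi$, we obtain
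$$k\le2\,(3\ell^2)^{2^q}.\tag{4}$$

**Definition 4.3.** Let $U$ be a finite or infinite set with at least $k$ elements, and let $\bar a\subseteq U$. A *certificate* for $\varphi(\bar a)$ is a monomial $m$ such that $|\mathrm{el}(m)|\le c(\varphi)$ and $m\in\mathrm{Mon}_B(\varphi(\bar a))$ for some $k$-element set $B$ with $\bar a\subseteq B\subseteq U$. The set of these certificates is denoted by $\mathrm{Cert}(\varphi(\bar a))$.

The choice of $B$ does not matter, and certificates can be moved around freely.

**Lemma 4.4 (Transfer).** Let $m\in\mathrm{Cert}(\varphi(\bar a))$, and let $\iota\colon\mathrm{el}(m)\cup\bar a\to U$ be injective. Then $\iota m\in\mathrm{Mon}_{B'}(\varphi(\iota\bar a))$ for every $k$-element set $B'\subseteq U$ that contains the image of $\iota$. In particular, $\iota m\in\mathrm{Cert}(\varphi(\iota\bar a))$.

*Proof.* Take $B$ as in Definition 4.3 and extend $\iota$ to a bijection $B\to B'$. The definition of $\mathrm{Mon}$ is invariant under bijections. ∎

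**Lemma 4.5 (Composition).**

1. A certificate for a disjunct is a certificate for the disjunction, and a certificate for $\varphi(\bar a,b)$ is one for $\exists y\,\varphi(\bar a,y)$.
2. A product of certificates for $\varphi_0(\bar a)$ and $\varphi_1(\bar a)$ is a certificate for their conjunction.
3. Let $m\in\mathrm{Cert}(\varphi(\bar a,z))$ with $z\notin\mathrm{el}(m)\cup\bar a$. Let $\mathrm{el}(m)\cup\bar a\subseteq D\subseteq U$ with $|D|\le c(\varphi)+\ell+d$, and let $m_b\in\mathrm{Cert}(\varphi(\bar a,b))$ for each $b\in D$. Then
$$m^{k-|D|}\prod_{b\in D}m_b\in\mathrm{Cert}(\forall y\,\varphi(\bar a,y)).$$

*Proof.* Part (1) is immediate. For (2), the product has at most $c(\varphi_0)+c(\varphi_1)$ elements. Together with $\bar a$, these fit into one $k$-element set $B$. Apply Lemma 4.4 to both factors with the identity map.

For (3), the displayed monomial has at most $c(\varphi)(1+|D|)\le c(\forall y\,\varphi)$ elements. We also have $|D|\le c(\forall y\,\varphi)$. So some $k$-element set $B$ contains these elements and $D$.

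For $b\in D$, Lemma 4.4 gives $m_b\in\mathrm{Mon}_B(\varphi(\bar a,b))$. For $b\in B\setminus D$, apply Lemma 4.4 to the injection that fixes $\mathrm{el}(m)\cup\bar a$ and sends $z$ to $b$. It gives $m\in\mathrm{Mon}_B(\varphi(\bar a,b))$. The product of these choices over all $b\in B$ is the displayed monomial. ∎

### 4.2 Extension Preservation

We treat two settings together.

- **(F)** $S$ is absorptive, and all universes are finite.
- **(I)** $S$ is continuous absorptive and satisfies the pigeonhole law, and universes are arbitrary.

Given a universe $A$, we form $U=A\cup Z$ with a disjoint set $Z$ of *new* elements. In setting (I), $Z$ is countably infinite. In setting (F), let $M$ be the number of monomials over $A$ of degree at most $\ell k^\ell$, and take $|Z|=\ell+k(M+1)$. A literal or monomial is *old* if all its elements lie in $A$, and *new* otherwise. In setting (F), each formula has at most $M$ old certificates.

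**Lemma 4.6 (Padding).** Let $s\in S$, and let $\rho$ be an assignment on $U$ with $\rho(L)\le s$ for all new literals $L$. Then, for every subformula $\varphi$ of $\psi$ and all $\bar a\subseteq U$,
$$\rho[\![\varphi(\bar a)]\!]\le s^2+\sum_{m\in\mathrm{Cert}(\varphi(\bar a))}\rho(m).$$

*Proof.* We use induction on $\varphi$. A literal is its own certificate. The monomial $1$ is a certificate for $\top$ and for true (in)equalities, while $\bot$ and false ones have value $0$. The cases $\vee$, $\exists$ and $\wedge$ follow from Lemma 4.5(1) and (2), distributivity, and the fact that $s^2$ absorbs its multiples.

Consider $\forall y\,\varphi(\bar a,y)$, and put $Z'=Z\setminus\bar a$. By Lemma 4.4, the set $O$ of old certificates for $\varphi(\bar a,z)$ is the same for all $z\in Z'$. New monomials have value at most $s$. So the induction hypothesis gives
$$\rho[\![\varphi(\bar a,z)]\!]\le s+\sum_{m\in O}\rho(m)\qquad\text{for all }z\in Z'.$$
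Either $Z'$ has at least $k(|O|+1)$ elements, or we are in setting (I) and $Z'$ is infinite. Lemma 2.7 therefore bounds the product over $Z'$ by $s^k+\sum_{m\in O}\rho(m)^k$. Since $k\ge2$, we get
$$\rho[\![\forall y\,\varphi(\bar a,y)]\!]\le s^2+\sum_{m\in O}\Big(\rho(m)^k\prod_{b\in U\setminus Z'}\rho[\![\varphi(\bar a,b)]\!]\Big).$$

Fix $m\in O$, and put $D=\mathrm{el}(m)\cup\bar a\subseteq U\setminus Z'$. Omitting factors can only increase a product. The summand for $m$ is thus at most
$$\rho(m)^{k-|D|}\prod_{b\in D}\rho[\![\varphi(\bar a,b)]\!].$$
Apply the induction hypothesis to these finitely many factors and expand. Each resulting term is either at most $s^2$ or of the form $\rho(m^{k-|D|}\prod_{b\in D}m_b)$ with $m_b\in\mathrm{Cert}(\varphi(\bar a,b))$. By Lemma 4.5(3), the latter is the value of a certificate for $\forall y\,\varphi(\bar a,y)$. ∎

The error term is $s^2$ rather than $s$. This is what allows us to handle a least non-zero element whose square is $0$.

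**Theorem 4.7.** In either setting, let $S\not\cong\mathbb B$, and let $\psi$ be preserved under extensions. Then $\psi$ is equivalent to $\psi^{\le k}$, where $k\le2(3|\psi|^2)^{2^q}$ depends only on $\psi$.

*Proof.* Let $k=2c(\psi)$, which satisfies (4). For an interpretation $\pi$ on $A$, put
$$v=\pi[\![\psi]\!],\qquad u=\pi[\![\psi^{\le k}]\!].$$
Preservation gives $u\le v$, with equality if $|A|\le k$. So assume $|A|>k$. By Lemma 4.4, an old certificate $m$ for $\psi$ lies in $\mathrm{Mon}_B(\psi)$ for some $k$-element set $B\subseteq A$. Hence
$$\pi(m)\le u\qquad\text{for all old }m\in\mathrm{Cert}(\psi).\tag{5}$$

For $s\ne0$, extend $\pi$ to $U$ by giving all new atoms the value $s$ and their negations the value $0$. Preservation, Lemma 4.6 and (5) yield
$$v\le s+u\qquad\text{for every }s\ne0.\tag{6}$$
If $u\ne0$, we take $s=u$ and are done.

It remains to rule out $u=0\ne v$. In that case, (6) says that $v$ is the least non-zero element of $S$. Since $v^2\le v$, there are two possibilities.

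*Case 1: $v^2=v$.* Every product of non-zero elements, finite or infinite, is then at least $v$. Hence the map $h\colon S\to S$ with $h(0)=0$ and $h(s)=1$ for $s\ne0$ commutes with all sums and products. The interpretation $h\circ\pi$ therefore gives $\psi$ the value $1$ and $\psi^{\le k}$ the value $0$. Applied to $h\circ\pi$, inequality (6) gives $1\le s$ for all $s\ne0$. Thus $S\cong\mathbb B$, a contradiction.

*Case 2: $v^2=0$.* Call a new literal $L$ *critical* if $L\cdot m\in\mathrm{Cert}(\psi)$ for some old monomial $m$ with $v\cdot\pi(m)\ne0$.

We claim that a new atom $\alpha$ and its negation cannot both be critical. Suppose they are, with certificates $\alpha\cdot m$ and $\neg\alpha\cdot m'$. Together these involve at most $2c(\psi)<|A|$ elements. So there is an injection $\iota$ of these elements into $A$ that fixes the old ones. By Lemma 4.4, both $\iota\alpha\cdot m$ and $\neg\iota\alpha\cdot m'$ are old certificates. One of $\pi(\iota\alpha)$ and $\pi(\neg\iota\alpha)$ is non-zero, hence at least $v$. The corresponding certificate has non-zero value, which contradicts (5) because $u=0$.

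For each new atom, we can therefore choose a non-critical literal among the atom and its negation. Give it the value $v$ and its complement the value $0$. This defines an extension $\rho$ of $\pi$ in which every certificate for $\psi$ has value $0$:

- for old certificates, this follows from (5);
- for those with exactly one occurrence of a new literal, that literal has value $0$ or is not critical;
- for those with at least two such occurrences, the value is at most $v^2=0$.

Lemma 4.6 with $s=v$ now gives $\rho[\![\psi]\!]=0<v$, contradicting preservation. ∎

The length of $\psi^{\le k}$ is $k^{O(|\psi|)}$, which is doubly exponential in $|\psi|$. Recall that for $\mathbb B$ there is no computable bound [11].

### 4.3 Homomorphism Preservation

To remove negations and inequalities, we use a weighted form of the canonical instances of Chandra and Merlin [5].

**Theorem 4.8.** In either setting, let $S\not\cong\mathbb B$, and let $\psi$ be preserved under homomorphisms. Then $\psi$ is equivalent to a $\Sigma_1^+$-sentence with $k$ variables that depends only on $\psi$.

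*Proof.* Write $[n]=\{1,\dots,n\}$. Let $C_n$ consist of the monomials in $\mathrm{Mon}_{[n]}(\psi)$ that contain no complementary pair of literals. For $m\in C_n$, let $m^+$ be the product of its positive literals, with their multiplicities. Read $m^+$ as a conjunction in which $x_i$ replaces $i$, and put
$$\psi^+=\exists x_1\dots\exists x_k\bigvee_{1\le n\le k}\ \bigvee_{m\in C_n}m^+.$$
For $\pi$ on $A$, the value $\pi[\![\psi^+]\!]$ is the sum of all $\pi(\eta m^+)$ with $n\le k$, $m\in C_n$ and $\eta\colon[n]\to A$.

Inclusions are homomorphisms, so Theorem 4.7 applies to $\psi$. Monomials with complementary literals have value $0$. By Lemmas 2.4 and 2.5, $\pi[\![\psi]\!]$ is thus the sum of the values $\pi(\eta m)$ with $n\le k$, $m\in C_n$ and $\eta$ injective. Absorption gives $\pi(\eta m)\le\pi(\eta m^+)$, so $\pi[\![\psi]\!]\le\pi[\![\psi^+]\!]$.

Conversely, consider a non-zero summand $\pi(\eta m^+)$. Define an interpretation $\pi'$ on $[n]$ as follows. For atoms $\alpha$ in $m^+$, put $\pi'(\alpha)=\pi(\eta\alpha)$ and $\pi'(\neg\alpha)=0$. For all other atoms, put $\pi'(\alpha)=0$ and $\pi'(\neg\alpha)=1$. Then $\eta$ is a homomorphism from $\pi'$ to $\pi$, and all negative literals of $m$ have value $1$ in $\pi'$. Hence
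$$\pi(\eta m^+)=\pi'(m)\le\pi'[\![\psi]\!]\le\pi[\![\psi]\!].\qquad∎$$

### 4.4 Subinterpretation Preservation

We use the following special case of [2, Theorem 4.1]: *over arbitrary universes, every sentence preserved under subinterpretations in $\mathcal S_3$ is equivalent in $\mathcal S_3$ to a $\Pi_1$-sentence.* To transfer it without complete distributivity, we adapt the Rasiowa–Sikorski argument for distributive lattices, as given by Rauszer and Sabalski [12].

**Lemma 4.9.** Let $S$ be a continuous absorptive semiring with idempotent multiplication that satisfies (3). Then sentences that are equivalent in $\mathcal S_3$ are equivalent in $S$.

*Proof.* Suppose that $\pi[\![\varphi]\!]\not\le\pi[\![\psi]\!]$ for an $S$-interpretation $\pi$ on $A$. Call a pair $(T,F)$ of finite sets of instantiated formulae *open* if
$$\prod_{\theta\in T}\pi[\![\theta]\!]\not\le\sum_{\theta\in F}\pi[\![\theta]\!].$$
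The pair $(\{\varphi\},\{\psi\})$ is open. The *components* of a formula are its two disjuncts or conjuncts, or the instances of its outermost quantifier. An open pair can be enlarged in the following ways and remain open.

- For a $\vee$- or $\exists$-formula in $T$, *some* component can be added to $T$, since multiplication distributes over suprema.
- For a $\wedge$- or $\forall$-formula in $F$, *some* component can be added to $F$, by (3).
- For a $\wedge$- or $\forall$-formula in $T$, or a $\vee$- or $\exists$-formula in $F$, *any* component can be added to the same side, since this changes neither value.

Fix an element $a_0\in A$. Starting from $(\{\varphi\},\{\psi\})$, perform these steps in a sequence in which every applicable step is eventually taken. In steps of the third kind, instantiate quantifiers with $a_0$ and with the elements that have appeared so far. Only countably many steps arise.

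In the limit, we obtain sets $T,F$ that are closed under all three rules relative to the set $A_0$ consisting of $a_0$ and all elements that appear. Every finite stage is open. Hence $T\cap F=\emptyset$, no formula in $T$ has value $0$, and no formula in $F$ has value $1$.

Define an $\mathcal S_3$-interpretation $\pi'$ on $A_0$ by $\pi'(L)=1$ if $L\in T$, by $\pi'(L)=0$ if $\pi(L)=0$, and by $\pi'(L)=\varepsilon$ otherwise. By induction, $\pi'$ gives all formulae in $T$ the value $1$, and all formulae in $F$ a value of at most $\varepsilon$. So $\varphi$ and $\psi$ are not equivalent in $\mathcal S_3$. ∎

*Proof of Theorem 4.2.* For $\mathbb B$, all the algebraic conditions hold and the three theorems are classical. Let $S\not\cong\mathbb B$. Parts (1) and (2) follow from Proposition 3.4 and Theorems 4.7 and 4.8.

For part (3), suppose first that the subinterpretation preservation theorem holds. Multiplication is idempotent by Lemma 3.6. The value of a $\Pi_1$-sentence is therefore the infimum of its values on the finite subinterpretations. The same must be true of $\forall x\,Px\vee\forall x\,Qx$, which is preserved under subinterpretations. Evaluate this sentence on a universe $I$ with $\pi(Pi)=s$ and $\pi(Qi)=t_i$. With $J$ ranging over the non-empty finite subsets of $I$, distributivity of the lattice gives
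$$s+\inf_{i\in I}t_i=\inf_J\Big(s+\inf_{i\in J}t_i\Big)=\inf_{i\in I}\,(s+t_i).$$

Conversely, assume both algebraic conditions, and choose $0<\varepsilon<1$ in $S$. Then $\{0,\varepsilon,1\}$ is a copy of $\mathcal S_3$ that is closed under all sums and products. A sentence preserved under subinterpretations in $S$ is thus preserved in $\mathcal S_3$. By the cited theorem, it has a $\Pi_1$-equivalent in $\mathcal S_3$, and Lemma 4.9 lifts the equivalence to $S$. ∎

*Proof of Theorem 4.1.* For $S\not\cong\mathbb B$, parts (1) and (2) are Theorems 4.7 and 4.8. For $\mathbb B$, part (1) is Tait's theorem [14]. Part (2) is then Rossman's theorem [13] that a sentence preserved under homomorphisms between finite structures has an existential-positive equivalent on finite structures. Part (3) is contained in Theorem 3.7. ∎

## 5 Extension Preservation in Finite Semirings

We now drop absorption. For finite semirings, the obstructions of Section 3.1 turn out to be the only ones.

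**Theorem 5.1.** The extension preservation theorem holds in the finite for a finite semiring $S$ if, and only if, $S$ is idempotent and splitting. This is decidable from the operation tables of $S$.

Let $S$ be finite and idempotent. Omitting a factor may now decrease a product, so the Padding Lemma needs a replacement. Choose $p\ge1$ with $s^{2p}=s^p$ for all $s\in S$. Then $s^i=s^j$ whenever $i,j\ge p$ and $i\equiv j\pmod p$. We use the certificates of Section 4.1 with $d=p|S|$.

**Lemma 5.2.** Let $A'\subseteq U$ be finite sets with $|U|\equiv k\pmod p$ and $|U\setminus A'|\ge\ell+k|S|$. Let $\rho$ be an assignment on $U$ that maps every literal with an element outside $A'$ to $0$. Then, for every subformula $\varphi$ of $\psi$ and all $\bar a\subseteq U$,
$$\rho[\![\varphi(\bar a)]\!]\le\sum_{m\in\mathrm{Cert}(\varphi(\bar a))}\rho(m).$$

*Proof.* We use induction. The base cases are as in Lemma 4.6, and the cases $\vee,\exists,\wedge$ follow from Lemma 4.5(1) and (2) and distributivity.

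For $\forall y\,\varphi(\bar a,y)$, apply the induction hypothesis to all factors and expand. It suffices to show that each non-zero term $\prod_{b\in U}\rho(m_b)$, with $m_b\in\mathrm{Cert}(\varphi(\bar a,b))$, is the value of a certificate for $\forall y\,\varphi(\bar a,y)$. In such a term, $\mathrm{el}(m_b)\subseteq A'$ for all $b$.

At least $k|S|$ elements lie outside $A'\cup\bar a$. Among them is a $k$-element set $Z_0$ on which $\rho(m_z)$ is constant. Fix $z\in Z_0$ and put $m=m_z$.

The size of $U\setminus Z_0$ is divisible by $p$. Partition this set into blocks of size $p$ such that as few blocks as possible cover $\mathrm{el}(m)\cup\bar a$. These covering blocks contain fewer than $c(\varphi)+\ell+p$ elements in total.

Among the remaining blocks, choose a smallest subcollection over which the product of the $\rho(m_b)$ is the same as over all remaining blocks. It has fewer than $|S|$ blocks. Otherwise two of its prefix products, counting the empty one, would coincide, and the blocks between them could be deleted.

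Let $D$ be the union of the covering blocks and this subcollection. Then $p$ divides $|D|$, and $|D|\le c(\varphi)+\ell+d\le c(\psi)$. In particular, $k-|D|\ge c(\psi)\ge p$. Hence
$$\prod_{b\in U}\rho(m_b)=\rho(m)^k\prod_{b\in D}\rho(m_b)=\rho(m)^{k-|D|}\prod_{b\in D}\rho(m_b),$$
and Lemma 4.5(3) applies. ∎

The plan is to give each new atom a sign and a value that, on their own, contribute nothing beyond what small subinterpretations already provide. Splitting then removes all interaction between different new atoms.

*Proof of Theorem 5.1.* Necessity is Lemma 3.1 and Proposition 3.3. For sufficiency, let $S$ be idempotent and splitting, and let $\psi$ be preserved under extensions in the finite. Put $c=c(\psi)$ and $K=\ell\,(2|S|c+2)\ge k$. Let $\pi$ be an interpretation on a finite set $A$ with $|A|>K$, and let $u=\pi[\![\psi^{\le K}]\!]$. It suffices to prove $\pi[\![\psi]\!]\le u$.

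Form a finite set $U\supseteq A$ with at least $2\ell+k|S|$ new elements and $|U|\equiv k\pmod p$. After adding an unused unary symbol if necessary, there is at least one new atom. As in (5), every old certificate for $\psi$ has value at most $u$.

*Choosing the new literals.* Let $\alpha$ be a new atom. Since $|A|>K$, there are $2|S|c+1$ injections $\iota\colon\mathrm{el}(\alpha)\to A$ that fix the old elements of $\alpha$ and map its set of new elements to pairwise disjoint sets. For each of them, record which of $\iota\alpha$ and $\neg\iota\alpha$ is true in $\pi$, and with what value. At least $c+1$ injections have the same record. So there are $L_\alpha\in\{\alpha,\neg\alpha\}$ and $s_\alpha\ne0$ such that $\pi(\iota L_\alpha)=s_\alpha$ for these $c+1$ injections.

Let $\rho_\alpha$ be the assignment on $U$ that extends $\pi$, maps $L_\alpha$ to $s_\alpha$, and maps all other new literals to $0$. We claim that
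$$\rho_\alpha[\![\psi]\!]\le u.\tag{7}$$
By Lemma 5.2 with $A'=A\cup\mathrm{el}(\alpha)$, it suffices to bound the certificates of non-zero value. These have the form $L_\alpha^j\,m$ with $j\ge0$ and $m$ old. Since $|\mathrm{el}(m)|\le c$, one of the $c+1$ injections maps all new elements of $\alpha$ outside $\mathrm{el}(m)$. It stays injective when extended by the identity on $\mathrm{el}(m)$. By Lemma 4.4, $(\iota L_\alpha)^j\,m$ is an old certificate, and it has the same value as $L_\alpha^j\,m$. This proves (7).

*Applying the splitting property.* Introduce a variable $x_L$ for each literal $L$ true in $\pi$, and a variable $y_\alpha$ for each literal $L_\alpha$. Let $f(\bar x)$ and $g(\bar x,\bar y)$ be the sums of those monomials in $\mathrm{Mon}_A(\psi)$ and $\mathrm{Mon}_U(\psi)$, respectively, that use only these literals. Any non-zero values for the variables define an interpretation on $A$ and an extension of it on $U$. By preservation and Lemma 2.5, $f\le g$ is valid off zero.

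For $\alpha\ne\beta$, apply Definition 3.2 with $y=y_\alpha$ and $z=y_\beta$, counting all other variables among $\bar x$. By idempotence, the inequality remains valid off zero after we delete from $g$ all monomials containing both $y_\alpha$ and $y_\beta$. Do this successively for all pairs. Each remaining monomial involves at most one of the variables $\bar y$.

Now evaluate at $x_L=\pi(L)$ and $y_\alpha=s_\alpha$. The left-hand side is $\pi[\![\psi]\!]$. Each monomial on the right is at most some $\rho_\alpha[\![\psi]\!]$, and hence at most $u$ by (7). This proves sufficiency.

*Decidability.* Suppose that $f,g$ violate Definition 3.2 at the values $\bar r,s,t$. Identifying the variables in $\bar x$ that receive equal values gives another violation, with fewer than $|S|$ variables in $\bar x$. Without changing the polynomial functions, we can reduce all exponents below $2p$ and all coefficients to $0$ or $1$. So only finitely many pairs $f,g$ need to be tested. ∎

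**Example 5.3.** Absorption is not necessary for the theorem. Let $T$ be any finite idempotent semiring. An inequality that is valid off zero in $T\times T$ holds on all of $T$, as one sees by using arguments $(t,1)$ and projecting. It therefore holds on all of $T\times T$, and setting $z=0$ shows that $T\times T$ is splitting. Hence $T\times T$ has extension preservation in the finite, whether or not $T$ has.

**Example 5.4.** The why-provenance semiring over a set $X$ of $n\ge1$ tokens consists of the sets of subsets of $X$, with union as addition and pairwise union as multiplication. The inequality
$$x_1\cdots x_n\le\sum_{I\subsetneq[n]}\prod_{i\in I}x_i+x_1\cdots x_n\,yz$$
is valid off zero. Indeed, a proper subset of $X$ that is a union of $n$ sets is a union of fewer than $n$ of them. The set $X$ itself, if it occurs on the left, occurs in the last summand.

Without the last summand, the inequality fails when the $x_i$ are the $n$ tokens. So this semiring is not splitting, and extension preservation fails for it in the finite.

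## 6 Conclusion

For absorptive semirings, the status of all three preservation theorems in the finite is now settled. For continuous absorptive semirings, it is settled over arbitrary universes as well. The suggestion of [2] that $\mathbb B$ is exceptional is correct for extensions within the absorptive class. It is false for subinterpretations, where the failure in the finite is universal.

Beyond absorption, Theorem 5.1 answers the question of [2] for all finite semirings. For infinite non-absorptive semirings, we have only the necessary conditions of Section 3.1. These exclude all non-idempotent semirings, the polynomial semirings $\mathbb B[X]$ and the max-plus semiring, but we do not have a full characterisation. We also leave open whether the doubly exponential bound in Theorem 4.7 is optimal, and which non-absorptive semirings satisfy the homomorphism preservation theorem in the finite.
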